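\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\ls}{|L|}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Vector fields and the Hilbert-Chow morphism]{Vector fields and higher
direct images for the Hilbert-Chow morphism.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a moduli space of 1-dimensional semistable sheaves on a smooth
projective surface $X$, and let $\pi:M\ra\ls$ be its Hilbert-Chow morphism.
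We give a short proof of Yuan's theorem, which expresses $R^i\pi_*\mo_M$ as an
explicit sum of line bundles. The Bochner formula identifies $R^i\pi_*\mo_M$
with the sheaf of $i$-vector fields tangent to the fibers, and these are read
off from the relative Jacobian. The proof does not use Arinkin's theorems on
compactified Jacobians, degenerations of Hodge structures, or Koll\'ar's
theorems on higher direct images. It also shows that the hypothesis $L.K_X<0$
can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\subsection{The main result.}
The ground field is $\bc$.

Fix a smooth polarized projective surface $X$ and a nonzero effective divisor
class $L$ on it. Let $M=M(L,\chi)$ be the projective scheme parametrizing
semistable sheaves of dimension 1 whose determinant is $\mo_X(L)$ and whose
Euler characteristic is $\chi$. Taking Fitting supports defines the
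Hilbert-Chow morphism
\[\pi:M\ra\ls.\]
The integral members and the smooth members of $\ls$ form open subsets
$\ls^{int}$ and $\ls^{sm}$. We put $\ell=\dim\ls$ and write $g$ for the
arithmetic genus of a member. As usual, a closed subset has codimension
$\geq2$ if it does so in every irreducible component.

Our aim is a simpler proof of the following theorem.

\begin{thm}[{Yuan, \cite[Theorem 1.1]{Yuan}}]\label{main}
Put $q=h^1(\mo_X)$. Suppose that
\begin{enumerate}
\item[(a)] $h^1(\mo_X(-L))=0$ and $\ls^{sm}\neq\emptyset$;
\item[(b)] the singularities of $M$ are rational, and
$M\setminus\pi^{-1}(\ls^{int})$ has codimension $\geq2$;
\item[(c)] $h^2(\mo_X)=0$;
\item[(d)] $L.K_X<0$, and $\ls\setminus\ls^{int}$ has codimension $\geq2$.
\end{enumerate}
Then for every $i\geq0$
\begin{equation}\label{meq}
R^i\pi_*\mo_M\cong
\wedge^i\left(\mo_{\ls}^{\oplus q}\oplus\mo_{\ls}(-1)^{\oplus g-q}\right).
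\end{equation}
\end{thm}

We never use (d) to prove (\ref{meq}), and (c) enters only at the last step.
Let $\mc\subset X\times\ls$ be the universal curve, let $p$ be the projection
to $\ls$, and set
\[E:=R^1p_*\mo_{\mc}.\]
What the argument gives on an arbitrary surface is this.

\begin{thm}\label{gen}
If \textup{(a)} and \textup{(b)} hold, then $E$ is locally free of rank $g$
and $R^i\pi_*\mo_M\cong\wedge^iE$ for every $i\geq0$.
\end{thm}

The formula below was conjectured for $\p^2$ by Chung-Moon
(\cite[Conjecture 8.2]{ChM}) and proved by Yuan.

\begin{coro}[{\cite[Corollary 1.3]{Yuan}}]
In Theorem \ref{main}, let $X$ be rational. Then $\mo_M$ has no higher
cohomology, and for $m\geq0$
\[\chi(M,\pi^*\mo_{\ls}(m))=\binom{m-L.K_X-1}{m}.\]
\end{coro}
\begin{proof}
For $C\in\ls^{sm}$ the degree of $\mo_C(L)$ is $2g-2-L.K_X>2g-2$. As $q=0$, we
get $\ell=h^0(\mo_C(L))=g-1-L.K_X\geq g$. Hence
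$R^i\pi_*\mo_M\cong\wedge^i(\mo_{\ls}(-1)^{\oplus g})$ has no cohomology for
$i>0$, which gives the first claim. These bundles, for $i\geq0$, are the terms
of the Koszul resolution of a linear subspace $\p^{\ell-g}\subset\ls$. So the
Euler characteristic equals $\chi(\mo_{\p^{\ell-g}}(m))$.
\end{proof}

\begin{rem}
The only earlier proof of Theorem \ref{main} known to us is that of
\cite{Yuan}. Over $\ls^{int}$ it uses Arinkin's theorems on the cohomology and
the autoduality of compactified Jacobians (\cite{Ari1}, \cite{Ari2}), together
with canonical extensions of Hodge bundles. It then passes to all of $\ls$ by
proving that $R^i\pi_*\mo_M$ is locally free. This step uses a separate
computation of $\omega_M$ and two theorems of Koll\'ar (\cite{Ko1},
\cite{Ko2}).

We turn $R^i\pi_*\mo_M$ into an ordinary direct image of a sheaf of
differential forms. Such a direct image can be computed after removing a subset
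of codimension 2 from $M$, even though $\pi$ then ceases to be proper. What
remains of $M$ is a relative Jacobian, on which the answer is given by
translation invariant vector fields. The inputs are classical: the Bochner
formula behind Kodaira's vanishing theorem, the irreducibility theorem of
\cite{AIK} (also used in \cite{Yuan}) and, if $M$ is singular, a functorial
resolution.
\end{rem}

\begin{rem}
Matsushita \cite{Mat} computed the higher direct images of the structure sheaf
for Lagrangian fibrations, and Sacc\`a \cite[\S4]{Sac} did so for relative
compactified Jacobians on Enriques surfaces. Remark \ref{k3} says what Theorem
\ref{gen} gives for K3 and Enriques surfaces.
\end{rem}

Section 2 contains the proofs of both theorems.

\subsection{Acknowledgements.}
Several ideas are borrowed. Proposition \ref{forms} is a form of the harmonic
theory of Enoki \cite{Eno} and Takegoshi \cite[Theorem 5.2]{Tak}; see also
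\cite{DPS} and \cite[Theorem 3]{Wu}. We claim no novelty for it, but we prove
it in full, since the projective case is short. Pairing vertical vector fields
with a K\"ahler class goes back to \cite{Mat}. The preprint \cite[\S2]{App}
uses Takegoshi's theorem to relate higher direct images to vertical polyvector
fields when the canonical class is relatively torsion, and is the work closest
to Proposition \ref{wedge}. Extending a form to a resolution by way of vector
fields is a device from \cite{GKK}. The short computation of $E$ in
\S\ref{end} is Yuan's. Our contribution is the observation that these ideas,
applied to the relative Jacobian inside $M$, prove the whole of Theorem
\ref{main}.

\section{Proof of the main result.}
\subsection{Higher direct images as sheaves of forms.}
Let $Y$ be a smooth projective variety of dimension $n$, and let
$f:Y\ra B=\p^{\ell}$ be a morphism. For $0\leq i\leq n$ define the coherent
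sheaf
\[\mv^i:=\{w\in\Omega_Y^{n-i}\ :\ f^*\beta\wedge w=0
\text{ for all }\beta\in\Omega^1_B\}.\]

We recall the Bochner formula. Fix a K\"ahler form $\kappa$ on $Y$ and a
hermitian holomorphic line bundle $A$ with curvature $\Theta$. At any given
point there are coordinates in which
\[\kappa=\sqrt{-1}\sum_j dz_j\wedge d\bar z_j,\qquad
\sqrt{-1}\,\Theta=\sqrt{-1}\sum_j\lambda_j\,dz_j\wedge d\bar z_j\]
at that point. Up to a constant of modulus 1, the form
$\kappa^i\wedge dz_I/i!$ with $|I|=n-i$ is
$dz_1\wedge\cdots\wedge dz_n\wedge d\bar z_{I^c}$, where $I^c$ is the
complement of $I$. So every smooth $A$-valued $(n,i)$-form is uniquely written
as $u=\kappa^i\wedge w/i!$, where $w=\sum w_Idz_I$ is an $A$-valued
$(n-i,0)$-form. Then
\begin{equation}\label{boch}
\|\db u\|^2+\|\db^*u\|^2=\|\db w\|^2+
\int_Y\sum_{|I|=n-i}\Big(\sum_{j\notin I}\lambda_j\Big)|w_I|^2\,dV.
\end{equation}
This is the Bochner-Kodaira-Nakano identity
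$\Delta''=\Delta'+[\sqrt{-1}\,\Theta,\Lambda]$
(\cite[Chapter VII, \S\S1--3]{Dem}) applied to $u$. Indeed $D'u=0$ for reasons
of type, $D'^*u=-{*\db{*u}}$, and $*u$ is $w$ times a constant of modulus 1.
The commutator multiplies the $I$-th component of $u$ by
$\sum_{j\notin I}\lambda_j$.

\begin{prop}\label{forms}
$R^if_*\omega_Y\cong f_*\mv^i$ for $0\leq i\leq n$.
\end{prop}
\begin{proof}
We identify algebraic and analytic cohomology on $Y$ by GAGA. Cup product with
$[\kappa^i/i!]\in H^i(Y,\Omega^i_Y)$ defines a morphism of coherent sheaves
\[\Phi:f_*\mv^i\ra R^if_*\omega_Y.\]
It suffices to show that $\Phi\otimes\mo_B(m)$ is bijective on global sections
for all $m\gg0$. Put $A=f^*\mo_B(m)$. By Serre vanishing and the Leray spectral
sequence, the map in question is
\begin{equation}\label{lef}
H^0(Y,\mv^i\otimes A)\ra H^i(Y,\omega_Y\otimes A),\qquad
w\mapsto[\kappa^i\wedge w/i!].
\end{equation}

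Give $A$ the pullback of the Fubini-Study metric. Its curvature is
semipositive, and at each point its null space is the kernel of $df$. Thus all
$\lambda_j\geq0$, and the $dz_j$ with $\lambda_j>0$ span the space of covectors
$f^*\beta$. The integrand in (\ref{boch}) is therefore nonnegative. It vanishes
at a point exactly when every $I$ with $w_I\neq0$ contains every $j$ with
$\lambda_j>0$, that is, when $f^*\beta\wedge w=0$ at that point for all
$\beta$.

So (\ref{boch}) says that $\kappa^i\wedge w$ is harmonic if and only if
$w\in H^0(Y,\mv^i\otimes A)$. Each class in $H^i(Y,\omega_Y\otimes A)$ has
exactly one harmonic representative. Hence (\ref{lef}) is bijective.
\end{proof}

\subsection{Vector fields along the fibers.}
In this subsection $M$ is any irreducible projective variety with rational
singularities; in particular it is normal. Let $\jmath:J\hookrightarrow M$ be a
smooth open subset whose complement has codimension $\geq2$. Let $\xi:Y\ra M$
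be the functorial resolution of singularities. It is projective and is an
isomorphism over $J$, so we also regard $J$ as an open subset of $Y$. We use
two standard facts, both trivial when $M$ is smooth:
\begin{gather}
\xi_*\omega_Y=\jmath_*\omega_J\quad\text{and}\quad
R^k\xi_*\omega_Y=0\ \text{ for }k>0;\label{rat}\\
\xi_*T_Y=\jmath_*T_J.\label{lift}
\end{gather}
The first is the dual form of the definition of rational singularities
(\cite[Theorem 5.10, Corollary 2.68, Proposition 5.75]{KM}). The second holds
for every normal variety (\cite[Corollary 4.7]{GKK}): a vector field on $J$
extends to $M$ by normality, and its local flow lifts to $Y$ by functoriality.

\begin{prop}\label{wedge}
Let $\pi:M\ra B=\p^{\ell}$ be a morphism with $\pi_*\mo_M=\mo_B$. Suppose that
$h:=\pi|_J$ is smooth and that $T_{J/B}\cong h^*E$ for a vector bundle $E$ on
$B$. Then $R^i\pi_*\mo_M\cong\wedge^iE$ for every $i\geq0$.
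\end{prop}
\begin{proof}
Let $g$ be the rank of $E$, so that $n:=\dim M=\ell+g$. Both sides vanish for
$i>n$, so let $i\leq n$. Put $f=\pi\circ\xi$ and
$N=\omega_B\otimes\det E^{\vee}$. Then $\omega_J\cong h^*N$. By normality
$\jmath_*\mo_J=\mo_M$, whence $\jmath_*\omega_J\cong\pi^*N$ and
$h_*\mo_J=\mo_B$. Now (\ref{rat}) and Proposition \ref{forms} give
\begin{equation}\label{one}
(R^i\pi_*\mo_M)\otimes N\cong R^if_*\omega_Y\cong f_*\mv^i.
\end{equation}

On $J$, complete local coordinates $t_1,\dots,t_\ell$ of $B$ by fiber
coordinates $x_1,\dots,x_g$. The forms
$dt_1\wedge\cdots\wedge dt_\ell\wedge dx_K$ with $|K|=g-i$ are a local basis of
$\mv^i|_J$ (which is zero if $i>g$). Thus contraction of $n$-forms with vector
fields gives
\[\mv^i|_J\cong\wedge^iT_{J/B}\otimes\omega_J\cong h^*(\wedge^iE\otimes N).\]
Since $J$ is dense in $Y$ and $h_*\mo_J=\mo_B$, restriction to $J$ is an
injection
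\begin{equation}\label{two}
f_*\mv^i\hookrightarrow h_*(\mv^i|_J)\cong\wedge^iE\otimes N.
\end{equation}

It is also surjective. Let $v_1,\dots,v_i$ be sections of $E$ and $\sigma$ a
section of $N$ over an open set $W\subset B$. On $h^{-1}(W)$ the $v_k$ are
vector fields and $\sigma$ is an $n$-form. By (\ref{rat}) and (\ref{lift}) they
all extend to $f^{-1}(W)$. The contraction of $\sigma$ with
$v_1\wedge\cdots\wedge v_i$ is then a regular $(n-i)$-form on $f^{-1}(W)$. It
lies in $\mv^i$, because it does so on the dense subset $h^{-1}(W)$. Its image
under (\ref{two}) is $v_1\wedge\cdots\wedge v_i\otimes\sigma$, and such
sections generate $\wedge^iE\otimes N$.

So (\ref{two}) is an isomorphism. Compare with (\ref{one}) and cancel $N$.
\end{proof}

\subsection{The relative Jacobian inside the moduli space.}
We return to $M=M(L,\chi)$ and assume (a) and (b). As $h^1(\mo_X(-L))=0$, every
$C\in\ls$ has $h^0(\mo_C)=1$ and hence $h^1(\mo_C)=g$. So $E$ is locally free
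of rank $g$. It also follows that smooth members are connected, so that
$\ls^{sm}$ is a dense open subset of $U:=\ls^{int}$.

For $C\in U$, the points of $\pi^{-1}(C)$ are the torsion free sheaves of rank
1 on $C$ with Euler characteristic $\chi$, all of which are stable. By the
theorem of Altman-Iarrobino-Kleiman \cite{AIK}, the space of such sheaves is
irreducible for any integral projective curve on a smooth surface. Let
$J\subset\pi^{-1}(U)$ be the open subset of sheaves which are line bundles on
their support, and let $h=\pi|_J$.

\begin{lemma}\label{jac}
\textup{(1)} The morphism $h$ is smooth and $T_{J/\ls}\cong h^*E$.

\textup{(2)} $M$ is irreducible, $M\setminus J$ has codimension $\geq2$, and
$\pi_*\mo_M=\mo_{\ls}$.
\end{lemma}
\begin{proof}
(1) The Picard scheme $P$ of the family of integral curves $\mc|_U\ra U$ is a
smooth group scheme over $U$ with Lie algebra $E|_U$
(\cite[\S8.2, Theorem 1; \S8.4, Theorem 1 and Proposition 2]{BLR}). By
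translation, $T_{P/U}$ is the pullback of $E|_U$.

A flat family of sheaves in $J$ over a scheme $S$ is locally generated by one
element, by Nakayama's lemma. It is therefore a line bundle on its Fitting
support $\mc\times_{\ls}S$. Conversely, for $S\ra U$, a line bundle on
$\mc\times_{\ls}S$ of fiber degree $d=\chi+g-1$ is such a family. Hence $J$ is
the open subscheme $\Pic^d\subset P$, and (1) follows.

(2) For $C\in U$, the fiber $h^{-1}(C)$ is a nonempty open subset, of dimension
$g$, of the irreducible space $\pi^{-1}(C)$. Since $h$ is smooth, $J$ is
irreducible of dimension $\ell+g$. It is dense in $\pi^{-1}(U)$, hence in $M$
by (b). The set $\pi^{-1}(U)\setminus J$ lies over $U\setminus\ls^{sm}$ and has
fibers of dimension $\leq g-1$. Its dimension is thus at most
$(\ell-1)+(g-1)$. Together with (b), this shows that $M\setminus J$ has
codimension $\geq2$. Finally, $\pi$ is a surjective morphism of normal
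projective varieties with connected general fiber, so $\pi_*\mo_M=\mo_{\ls}$ by
Stein factorization.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{gen}.}\label{end}
\begin{proof}[Proof of Theorem \ref{gen}]
Lemma \ref{jac} verifies the hypotheses of Proposition \ref{wedge} for
$B=\ls$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gen} it remains to compute $E$. The ideal sheaf of $\mc$ in
$X\times\ls$ is $\mo_X(-L)\boxtimes\mo_{\ls}(-1)$. Taking direct images under
$p$ and using $h^1(\mo_X(-L))=0$, we obtain the exact sequence
\begin{multline}\label{seq}
0\ra H^1(\mo_X)\otimes\mo_{\ls}\ra E\ra H^2(\mo_X(-L))\otimes\mo_{\ls}(-1)\\
\ra H^2(\mo_X)\otimes\mo_{\ls}\ra0.
\end{multline}
By (c) the last term is zero. As $E$ has rank $g$, it is an extension of
$\mo_{\ls}(-1)^{\oplus g-q}$ by $\mo_{\ls}^{\oplus q}$. The extension splits
because $H^1(\ls,\mo_{\ls}(1))=0$. This proves (\ref{meq}).
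\end{proof}

\begin{rem}\label{k3}
Assume (a) and (b). If $X$ is an Enriques surface, then $L.K_X=0$, and we still
obtain $R^i\pi_*\mo_M\cong\mo_{\ls}(-i)^{\oplus\binom gi}$; compare
\cite[\S4]{Sac}. If $X$ is a K3 surface, Serre duality turns (\ref{seq}) into
the Euler sequence, so that $E\cong\Omega^1_{\ls}$; compare
\cite[Remark 2.5]{Yuan}. Theorem \ref{gen} then gives Matsushita's formula
$R^i\pi_*\mo_M\cong\Omega^i_{\ls}$, whether or not $M$ is smooth.
\end{rem}

\begin{thebibliography}{Yuan}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of
the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976),
Sijthoff and Noordhoff, 1977, 1--12.

\bibitem[App]{App} \emph{Algebraic approximation of minimal K\"ahler
varieties}, preprint, arXiv:2612.29544.

\bibitem[Ari1]{Ari1} D. Arinkin, \emph{Cohomology of line bundles on
compactified Jacobians}, Math. Res. Lett. 18 (2011), 1215--1226.

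\bibitem[Ari2]{Ari2} D. Arinkin, \emph{Autoduality of compactified Jacobians
for curves with plane singularities}, J. Algebraic Geom. 22 (2013), 363--388.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron
models}, Springer, 1990.

\bibitem[ChM]{ChM} K. Chung, H.-B. Moon, \emph{Chow ring of the moduli space of
stable sheaves supported on quartic curves}, Q. J. Math. 68 (2017), 851--887.

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential
geometry}, Institut Fourier, Grenoble, 2012.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider,
\emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat.
J. Math. 12 (2001), 689--741.

\bibitem[Eno]{Eno} I. Enoki, \emph{Kawamata-Viehweg vanishing theorem for
compact K\"ahler manifolds}, in: Einstein metrics and Yang-Mills connections
(Sanda, 1990), Dekker, 1993, 59--68.

\bibitem[GKK]{GKK} D. Greb, S. Kebekus, S. Kov\'acs, \emph{Extension theorems
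for differential forms and Bogomolov-Sommese vanishing on log canonical
varieties}, Compos. Math. 146 (2010), 193--219.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves
I}, Ann. of Math. 123 (1986), 11--42.

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves
II}, Ann. of Math. 124 (1986), 171--202.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[Mat]{Mat} D. Matsushita, \emph{Higher direct images of dualizing
sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005), 243--259.

\bibitem[Sac]{Sac} G. Sacc\`a, \emph{Relative compactified Jacobians of linear
systems on Enriques surfaces}, Trans. Amer. Math. Soc. 371 (2019), 7791--7843;
arXiv:1210.7519.

\bibitem[Tak]{Tak} K. Takegoshi, \emph{Higher direct images of canonical
sheaves tensorized with semi-positive vector bundles by proper K\"ahler
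morphisms}, Math. Ann. 303 (1995), 389--416.

\bibitem[Wu]{Wu} X. Wu, \emph{On the hard Lefschetz theorem for pseudoeffective
line bundles}, arXiv:1911.13253.

\bibitem[Yuan]{Yuan} Y. Yuan, \emph{Higher direct images of the structure sheaf
via the Hilbert-Chow morphism}, arXiv:2412.10013.

\end{thebibliography}
\end{document}
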